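\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BC}{\mathbb C}
\newcommand{\CI}{\mathcal I}
\newcommand{\bG}{\mathbf G}
\newcommand{\bU}{\mathbf U}
\newcommand{\bM}{\mathbf M}
\newcommand{\claim}[1]{\smallskip\noindent\underline{Claim #1:}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[The Johnson filtration in homological representations]{The Johnson filtration in homological representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

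\begin{abstract}
Hadari states that, in every homological representation of $\Aut(F_n)$ with $n\geq 3$ or of the mapping class group of a pointed closed surface of genus $g\geq 2$, the image of each term of the Johnson filtration has finite index in the image of the Torelli group. We give a short proof of the full statement for $\Aut(F_n)$. \emph{For surfaces we do not prove the full statement.} We show that the original argument breaks down unless a separating simple closed curve lifts to the cover. We give a short proof when one does lift and $g\geq 3$. We also treat further covers in every genus $g\geq2$, including some to which no simple closed curve lifts, and we prove a weaker congruence version for all covers.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $\pi$ be a free group $F_n$, or the fundamental group $\pi_1(X,\star)$ of a closed oriented surface $X$ of genus $g\geq 2$. Let $\Gamma\leq\Aut(\pi)$ be $\Aut(F_n)$ in the first case, and the mapping class group $\Mod(X,\star)$ in the second.

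Throughout, $K$ is a normal subgroup of finite index in $\pi$, and $D=\pi/K$. In the surface case $Y\to X$ is the corresponding cover. The stabilizer $\Gamma_K$ of $K$ has finite index in $\Gamma$, and its action on $K/[K,K]$ is the \emph{homological representation}
$$\rho=\rho_K:\Gamma_K\to\GL(H_1(K,\BZ)).$$
When $K$ is characteristic, $\Gamma_K=\Gamma$.

Let $\CI=\CI_1\geq\CI_2\geq\cdots$ be the Johnson filtration of $\Gamma$, recalled in Section \ref{Jfil}. We say that $K$ has \emph{property \textup{(J)}} if
$$[\rho(\CI\cap\Gamma_K):\rho(\CI_k\cap\Gamma_K)]<\infty\qquad\text{for every }k\geq 1.$$

\begin{question}\label{q}
Does every $K$ have property (J)?
\end{question}

The main result stated by Hadari \cite[Theorems 1.4 and 1.5]{Had} is that the answer is yes for characteristic $K$, whenever $n\geq 3$ or $g\geq 2$. We prove the free group half in full.

\begin{theorem}\label{thmA}
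If $\pi=F_n$ and $n\geq3$, then every $K$ has property \textup{(J)}.
\end{theorem}

For surfaces we fall short. The argument in \cite{Had} asserts that a certain curve pushing map lifts to a pushing map of $Y$. Proposition \ref{gap} shows that, in the case needed there, this is false unless the pushed curve lifts to $Y$. We have not been able to repair the argument for all covers, and we have no counterexample to the statement. Our first result covers the situation in which the pushed curve does lift.

\begin{theorem}\label{thmB}
If $g\geq 3$ and $K$ contains an essential simple closed curve, then $K$ has property \textup{(J)}.
\end{theorem}

The next result needs no pushing maps. It applies in particular with $K_1=\pi$, which trivially has property (J).

\begin{theorem}\label{thmC}
Let $g\geq 2$, and let $K\leq K_1$ be normal subgroups of finite index in $\pi$, where $K_1$ has property \textup{(J)}. Suppose that for each irreducible complex representation $V$ of $D$ on which $K_1$ acts nontrivially, some nonseparating simple closed curve fixes no nonzero vector of $V$. Then $K$ has property \textup{(J)}.
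\end{theorem}

\begin{corollary}\label{cor}
Property \textup{(J)} holds in each of the following cases:
\begin{enumerate}
\item $g\geq 2$ and $D$ is abelian;
\item $g\geq 2$ and $D$ is a $2$-group of nilpotency class $2$;
\item $g\geq 3$ and some nonseparating simple closed curve is central in $D$.
\end{enumerate}
\end{corollary}

Case (2) includes characteristic covers to which no essential simple closed curve lifts (Section \ref{limits}). For an arbitrary cover, we show that an infinite index could not be detected by congruences.

\begin{theorem}\label{thmD}
Let $g\geq2$. For every $K$ and $k$, the index of the reduction of $\rho(\CI_k\cap\Gamma_K)$ modulo $q$ in the reduction of $\rho(\CI\cap\Gamma_K)$ modulo $q$ is bounded independently of the integer $q\geq 1$.
\end{theorem}

Two consequences drawn in \cite[Theorems 1.3 and 1.6]{Had} hold for every cover, for a simple reason. The point pushing subgroup $\pi\leq\Gamma$ is infinite and acts on $H_1(K)$ through the finite group $D$. So $\rho$ is never faithful, and the infinite index inclusion $1\leq\pi$ always acquires finite index under $\rho$.

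\subsection{Arithmetic images and earlier work}
Hadari \cite[\S1.1]{Had} observes that property (J) would follow from Margulis' normal subgroup theorem if the image of $\rho$ were a suitable higher rank lattice. Arithmeticity results are known for abelian covers \cite{Lo1}, for redundant covers \cite{GLLM}, and for covers that are trivial over a subsurface of genus two \cite{Lo2}. These classes overlap with ours. We do not use arithmeticity of the image.

\subsection{Sketch of the proofs}
The strategy for Theorems \ref{thmA} and \ref{thmB} is Hadari's: find elements of $\ker\rho$ whose Johnson images span, and use nilpotence to pass to every $k$.

The automorphism in Section \ref{autcase} is also his. We replace the chain complex computation by a one-line argument, and the representation theory by a change of basis. This also corrects an error. In \cite{Had} the module $\CI/\CI_2$ for $\Aut(F_n)$ is taken to be $\Lambda^3H$, with $H=H_1(\pi)$. It is in fact the reducible module $\Hom(H,\Lambda^2H)$, and inner automorphisms are needed to span it.

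For Theorem \ref{thmB} we keep Hadari's idea of pushing along a loop whose lift has a deck-invariant homology class. We do not compute the lifted map. Collapsing the pushed curve turns the push into a conjugation, and a commutator with a Dehn twist removes what the collapse forgets. Commutators of homologically orthogonal maps are a classical source of kernel elements \cite{LP}.

For Theorem \ref{thmC} we kill the isotypic pieces of $H_1(Y)$ one at a time, and then intersect the kernels by taking commutators, as in \cite{Long}. The commutators are controlled by an algebraic group that is a finite stage analogue of Hain's relative completion \cite{Hain}. Fixed vectors of simple curves play a similar role in \cite{FH,MP}.

\section{The Johnson filtration and the kernel of $\rho$}\label{Jfil}

Put $L_1=[\pi,\pi]$, $L_{k+1}=[\pi,L_k]$ and $H=\pi/L_1$. The group $\CI_k$ is the kernel of the action of $\Gamma$ on $\pi/L_k$. The quotient $L_1/L_2$ is $\Lambda^2H$ for a free group, and $\Lambda^2H/\BZ\omega$ for a surface, where $\omega$ is the symplectic class. The Johnson homomorphism
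$$\tau:\CI\to\Hom(H,L_1/L_2),\qquad \tau(f)([x])=f(x)x^{-1},$$
is $\Gamma$-equivariant and has kernel $\CI_2$. It sends conjugation by $w$ to the map $u\mapsto[w]\wedge u$. Let $P$ be the $\BQ$-span of these maps. We use the following standard facts.

\begin{enumerate}
\item[(F1)] The groups $\pi/L_k$ and $\CI/\CI_k$ are finitely generated, torsion-free and nilpotent, and $\CI_k$ contains the $k$-th term of the lower central series of $\CI$ \cite{An,La}.
\item[(F2)] If $n\geq3$ or $g\geq3$, then $\CI_2/[\CI,\CI]$ is finite. For surfaces this is \cite{J3}. For $F_n$ the quotient is trivial, since $\tau$ maps Magnus' generators of $\CI$ \cite{Ma} to a basis of $\Hom(H,\Lambda^2H)$.
\item[(F3)] If $g\geq 3$, then $(\tau(\CI)\otimes\BQ)/P\cong(\Lambda^3H/H)\otimes\BQ$ is a nonzero irreducible algebraic representation of $\Sp_{2g}$ \cite{J1}.
\end{enumerate}

Write $R_K=\ker\rho_K$. It lies in $\CI$, because the image of $H_1(K)$ has finite index in $H$. Since $\Gamma_K$ has finite index in $\Gamma$, we have
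\begin{equation}\label{reform}
K\text{ has property (J)}\iff[\CI:R_K\CI_k]<\infty\ \text{ for all }k.
\end{equation}
Let $W_K$ be the $\BQ$-span of $\tau(R_K)$. Conjugation by any element of $K$ lies in $R_K$, so $P\subseteq W_K$.

\begin{lemma}\label{span}
Suppose $n\geq3$ or $g\geq3$. Then $K$ has property \textup{(J)} if and only if $W_K=\tau(\CI)\otimes\BQ$. For $g\geq 3$ this holds if and only if $W_K\neq P$.
\end{lemma}

\begin{proof}
Property (J) gives $W_K=\tau(\CI)\otimes\BQ$ by taking $k=2$ in \eqref{reform}. Conversely, assume this equality, and let $N=\CI/\CI_k$, with lower central series $N_j$. By (F2), the image of $R_K$ in $N^{\mathrm{ab}}$ has finite index. The iterated commutator induces a surjection $(N^{\mathrm{ab}})^{\otimes j}\to N_j/N_{j+1}$. So the image of $R_K$ in $N$ induces a finite index subgroup of every $N_j/N_{j+1}$, and therefore has finite index in $N$.

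For the last statement, $W_K/P$ is invariant under $\Gamma_K$. The image of $\Gamma_K$ in $\Sp_{2g}(\BZ)$ has finite index, so it is Zariski dense in $\Sp_{2g}$. Now apply (F3).
\end{proof}

\section{The free group case}\label{autcase}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $m=|D|$. Take any basis $x_1,\dots,x_n$ of $F_n$, and let $e_1,\dots,e_n$ be its image in $H$. Let $\phi$ be the automorphism that sends $x_1$ to $[x_2^m,x_3^m]x_1$ and fixes the other generators.

\claim{1} $\phi\in R_K$. The commutator $[x_2^m,x_3^m]$ lies in the normal subgroup $[K,K]$, so $\phi$ induces the identity on all of $F_n/[K,K]$.

\claim{2} $W_K=\Hom(H,\Lambda^2H)\otimes\BQ$. We have $\tau(\phi)=m^2\,e_1^*\otimes e_2\wedge e_3$, and the basis was arbitrary. Let $i,j,l$ be distinct. Using bases that begin with $x_i,x_j,x_l$ and with $x_i,x_ix_l,x_j$, we find that $W_K$ contains
$$e_i^*\otimes e_j\wedge e_l\qquad\text{and}\qquad(e_i^*-e_l^*)\otimes(e_i+e_l)\wedge e_j .$$
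It remains to treat the elements $t_{ij}=e_i^*\otimes e_i\wedge e_j$ with $i\neq j$. Expanding the second element above gives $t_{ij}\equiv t_{lj}$ modulo $W_K$. Also $\sum_{i\neq j}t_{ij}$ is the map $u\mapsto u\wedge e_j$, which lies in $P\subseteq W_K$. Hence $(n-1)t_{ij}\in W_K$.

\smallskip
The theorem follows from Lemma \ref{span}.
\end{proof}

\section{Twists and pushing maps}\label{pushmaps}

From now on $\pi$ is a surface group and $m=|D|$. For a simple closed curve $c$ in $X$, let $B_c\subseteq H_1(Y,\BQ)$ be the span of the components of its preimage. The symbol $\perp$ refers to the intersection form $\langle\ ,\ \rangle$ of $Y$.

\subsection{Lifts of twists}
Suppose that $c$ avoids $\star$. Then $T_c^m$ alters a loop by inserting conjugates of $c^{\pm m}\in K$, so it induces the identity on $D$. Its lift to $Y$ is a product of powers of twists about the components of the preimage of $c$. Therefore
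\begin{equation}\label{twist}
\rho(T_c^m)-1\quad\text{has image in }B_c\text{ and vanishes on }B_c^\perp .
\end{equation}

\subsection{Lifts of pushing maps}\label{limits}
This subsection explains why we do not rely on \cite{Had} for surfaces. It is not used in the proofs of our theorems.

Let a simple closed curve $\delta$ separate $X$ into $X_0$ and $X_1$. Let $\overline X_0$ be $X_0$ capped with a disk centered at a point $p$. Pushing this disk along a loop $\gamma\in\pi_1(\overline X_0,p)$ gives a mapping class $\psi$ supported in $X_0$, well defined up to powers of $T_\delta$.

The proof of \cite[Lemma 5.1]{Had} asserts that, for a suitable nontrivial $\gamma$, a power of $\psi$ lifts to a map that pushes the components of the preimage of $\delta$. Let $Y_0$ be a component of the preimage of $X_0$. By its construction, such a map is isotopic to the identity on the capped surface $\overline Y_0$. The argument also needs $X_0$ to have genus at least $2$, since otherwise $\tau(\psi)\in P$.

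\begin{prop}\label{gap}
Suppose that $X_0$ has genus at least $2$, that $\gamma\neq1$, and that $\delta\notin K$. Then no lift of a nonzero power of $\psi$ is isotopic to the identity on $\overline Y_0$.
\end{prop}

\begin{proof}
Since $\delta\notin K$, the regular cover $\overline Y_0\to\overline X_0$ is branched over $p$. We use the Birman--Hilden theorem \cite{BH,MH}: in a finite regular branched cover with negative Euler characteristic, a fiber-preserving homeomorphism that is isotopic to the identity is so through fiber-preserving homeomorphisms. Such an isotopy descends to an isotopy of $\overline X_0$ that fixes the branch point. So if a lift of $\psi^j$ were isotopic to the identity, the point push along $\gamma^j$ would be trivial in $\Mod(\overline X_0,p)$. By the Birman exact sequence \cite[Theorem 4.6]{FM}, this forces $j=0$.
\end{proof}

There are characteristic covers for which no choice of $\delta$ avoids this obstruction. Let $K$ be the intersection of the kernels of all homomorphisms from $\pi$ to the dihedral group $\langle s,t\rangle$ of order $8$. For suitable standard generators of $\pi$, an essential simple closed curve is $a_1$, or is $\prod_{i\leq j}[a_i,b_i]$ with $1\leq j<g$. It therefore survives under the homomorphism that sends $a_1,a_g$ to $s$, sends $b_1,b_g$ to $t$, and kills the other generators. So no such curve lies in $K$. Here $D$ is a $2$-group of class $2$, and Corollary \ref{cor} does apply.

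In genus $2$ there is a second problem. The argument in \cite{Had} uses (F2), which fails there because $\CI$ maps onto a free group of infinite rank \cite{Mess}.

\section{Proof of Theorem \ref{thmB}}

If a nonseparating simple closed curve lies in $K$, then so does its commutator with a dual curve, and that commutator is a separating simple closed curve. So we may assume that $K$ contains an essential separating curve $\delta$, which we take to pass through $\star$. Since $g\geq3$, we can label its sides so that $X_0$ has genus at least $2$ and $X_1$ has genus at least $1$. Collapsing $\delta$ gives
$$\pi/\langle\!\langle\delta\rangle\!\rangle=A_0*A_1,\qquad A_i=\pi_1(X_i/\delta).$$
Let $\overline K=K/\langle\!\langle\delta\rangle\!\rangle$ and $K_0=\overline K\cap A_0$. Note that $H_1(\overline K,\BQ)=H_1(Y,\BQ)/B_\delta$.

Choose $y\in K_0$ with nonzero class in $H_1(A_0)$. Let $x$ be the product of the conjugates $aya^{-1}$, as $a$ runs over coset representatives for $K_0$ in $A_0$. Then $[x]\neq0$ in $H_1(A_0)$, and $x$ is central in $A_0/[K_0,K_0]$.

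Let $\psi\in\Gamma$ be supported in $X_0$ and induce the point pushing map of $X_0/\delta$ that acts on $A_0$ as conjugation by $x$. Let $c$ be a simple closed curve in the interior of $X_0$ whose algebraic intersection number with $[x]$ is nonzero. Put $T=T_c^m$ and $\phi=T\psi T^{-1}\psi^{-1}$.

\claim{1} $\phi\in R_K$. The map $\psi$ fixes $A_1$ pointwise and conjugates $A_0$ by $x$. By the choice of $x$, it induces the identity on $(A_0*A_1)/[\overline K,\overline K]$. Thus $\psi\in\Gamma_K$, and $\rho(\psi)-1$ has image in $B_\delta$.

It follows that $\rho(\psi)-1$ vanishes on $B_\delta^\perp$. Indeed, for $u\in B_\delta^\perp$ and any $v$,
$$\langle\psi u,\psi v\rangle=\langle u,v\rangle=\langle u,\psi v\rangle .$$
The curves $c$ and $\delta$ are disjoint, so $B_c\perp B_\delta$. By \eqref{twist}, both products of $\rho(\psi)-1$ and $\rho(T)-1$ are zero. Hence $\rho(\psi)$ and $\rho(T)$ commute.

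\claim{2} $\tau(\phi)\notin P$. In genus at least $2$, no nonzero multiple of the symplectic class is decomposable. So in any such genus,
\begin{equation}\label{wedge}
\text{if }v\wedge u\in\BQ\omega\text{ for two independent vectors }u,\text{ then }v=0.
\end{equation}
The map $\phi$ fixes $\pi_1(X_1)$ pointwise, so $\tau(\phi)$ vanishes on $H_1(X_1)$. If $\tau(\phi)$ were in $P$, then \eqref{wedge} would give $\tau(\phi)=0$, that is, $\phi\in\CI_2$.

On the quotient $A_0$ of $\pi$, however, $\phi$ acts as conjugation by $z=T(x)x^{-1}$, and $[z]$ is a nonzero multiple of $[c]\neq0$. By \eqref{wedge} for the surface $X_0/\delta$, this conjugation is nontrivial on $A_0/[A_0,[A_0,A_0]]$. So $\phi\notin\CI_2$.

\smallskip
Thus $W_K\neq P$, and Lemma \ref{span} finishes the proof.\qed

\section{Proof of Theorem \ref{thmC}}

Fix $k$. The group $\Gamma/\CI_k$ acts faithfully on the rational Malcev Lie algebra of $\pi/L_k$. Let $\bG$ and $\bU$ be the Zariski closures of the images of $\Gamma$ and $\CI$ in this representation.

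The graded pieces of the Lie algebra are quotients of tensor powers of $H\otimes\BQ$. So $\bU$ is unipotent, and Dehn twists act unipotently. A subgroup of $\CI/\CI_k$ has finite index if and only if it is Zariski dense in $\bU$ \cite[Chapter II]{Rag}. By \eqref{reform}, we must show that $R_K$ is dense in $\bU$.

\begin{lemma}\label{hull}
\begin{enumerate}
\item Let $N$ be a normal subgroup of a finite index subgroup of $\Gamma$. If $N$ contains a nonzero power of a nonseparating twist, then $N$ is dense in $\bG$.
\item $[\bG,\bU]=\bU$.
\end{enumerate}
\end{lemma}

\begin{proof}
The nonseparating twists are all conjugate, they generate $\Gamma$, and $\Gamma^{\mathrm{ab}}$ is finite \cite[Chapters 4 and 5]{FM}. A unipotent element lies in a one-parameter group, in which each of its nonzero powers generates a dense subgroup. So $\bG$ is connected, and it is perfect because $\Gamma^{\mathrm{ab}}$ is finite.

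Finite index subgroups of $\Gamma$ are therefore dense in $\bG$, and the closure of $N$ is normal in $\bG$. This closure contains one nonseparating twist, hence all of them. This proves (1).

The connected group $\bG/\bU$ contains a dense image of $\Gamma/\CI=\Sp_{2g}(\BZ)$. For $g\geq2$, every finite dimensional representation of $\Sp_{2g}(\BZ)$ over $\BQ$ agrees with an algebraic representation of $\Sp_{2g}$ on a subgroup of finite index \cite[\S16]{BMS}. So $\bG/\bU$ is semisimple. By the Levi decomposition, the central unipotent subgroup $\bU/[\bG,\bU]$ is a direct factor of $\bG/[\bG,\bU]$. The latter group is perfect, so this factor is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $\Gamma'\leq\Gamma_K$ be the finite index subgroup that induces the identity on $D$. Its action on $H_1(Y,\BC)$ commutes with $D$, so it preserves the decomposition
$$H_1(Y,\BC)=E_0\oplus E_1\oplus\cdots\oplus E_r .$$
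Here $E_0\cong H_1(K_1,\BC)$ is the space of $K_1$-invariants. The other $E_i$ are the isotypic components of the irreducible representations $V_i$ on which $K_1$ acts nontrivially. Let $N_i\lhd\Gamma'$ be the kernel of the action on $E_i$.

The group $N_0=R_{K_1}\cap\Gamma'$ is dense in $\bU$, because $K_1$ has property (J). For $i\geq1$, choose a nonseparating curve $c$ that fixes no nonzero vector of $V_i$. The $D$-module $B_c\otimes\BC$ is a quotient of $\BC[D/\langle c\rangle]$, so by Frobenius reciprocity it does not contain $V_i$. Then \eqref{twist} gives $T_c^m\in N_i$, and $N_i$ is dense in $\bG$ by Lemma \ref{hull}(1). Finally,
$$[N_r,[\dots,[N_1,N_0]\dots]]\ \leq\ N_0\cap\dots\cap N_r\ \leq\ R_K .$$
The closure of the group on the left is $[\bG,[\dots,[\bG,\bU]\dots]]$, which equals $\bU$ by Lemma \ref{hull}(2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For (1) and (2), take $K_1=\pi$. A nontrivial one-dimensional representation is nontrivial on some standard generator of $\pi$. This proves (1).

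For (2), it remains to consider an irreducible $V$ of dimension greater than $1$. Commutators act on $V$ as scalars, and these scalars generate a cyclic group of order $r=2^s\geq2$. Choose standard generators $a,b$ whose commutator has order $r$ on $V$. For every $w\in\pi$, the element $w^r$ acts as a scalar that depends only on $[w]\in H$. On $V$ we have
$$(ab)^r=a^rb^r[b,a]^{r(r-1)/2}=-a^rb^r .$$
So this scalar differs from $1$ for one of the classes $[a]$, $[b]$, $[a]+[b]$. That class is primitive, so a nonseparating simple closed curve represents it \cite[Proposition 6.2]{FM}. This curve fixes no nonzero vector.

For (3), let $c$ be the central curve and let $K_1=K\langle c\rangle$. Then $K_1$ has property (J) by Theorem \ref{thmB}. By Schur's lemma, $c$ acts as a scalar other than $1$ on each irreducible representation on which $K_1$ acts nontrivially.
\end{proof}

\section{Proof of Theorem \ref{thmD}}

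Put $\Lambda=\rho(\CI\cap\Gamma_K)$ and $\Lambda_k=\rho(\CI_k\cap\Gamma_K)$. Over a suitable finite cover of the moduli space $\mathcal M_{g,1}$, the covers $Y$ form a smooth projective family with smooth base. Its monodromy is the restriction of $\rho$ to a subgroup of finite index.

By Deligne's theorem \cite[4.2.9]{Del}, the Zariski closure of the monodromy group of such a family has semisimple identity component. Since $\Lambda$ is normal in $\rho(\Gamma_K)$, the identity component $\bM$ of the Zariski closure of $\Lambda$ is also semisimple, and hence perfect. By (F1), $\Lambda_k$ contains the $k$-th term of the lower central series of $\Lambda$. So the Zariski closure of $\Lambda_k$ contains $\bM$.

Let $\theta:\widetilde\bM\to\bM$ be the simply connected cover. Choose an arithmetic subgroup $\Delta\leq\widetilde\bM(\BQ)$ whose image preserves $H_1(K,\BZ)$. The group $\theta(\Delta)$ is arithmetic in $\bM$, so it contains a finite index subgroup of $\Lambda$. Hence $\Delta_k=\Delta\cap\theta^{-1}(\Lambda_k)$ is Zariski dense in $\widetilde\bM$.

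We now apply strong approximation \cite{Nori,Weis}: a Zariski dense subgroup of an arithmetic subgroup of a simply connected semisimple $\BQ$-group has open closure in the group of finite adelic points. So the adelic closure of $\Delta_k$ has finite index in that of $\Delta$, which is compact. Applying $\theta$, we find that the closure of $\Lambda_k$ in $\GL(H_1(K,\widehat\BZ))$ has finite index in the closure of $\Lambda$. This index bounds the index modulo every $q$.\qed

\medskip
For $g\geq3$, Lemma \ref{span} identifies exactly what is missing from a full answer to Question \ref{q}: for each cover, one element of $\ker\rho$ whose Johnson image lies outside $P$. Such an element has nontrivial image in $\Mod(X)$. We do not know how to produce any element of $\ker\rho$ with nontrivial image in $\Mod(X)$ for an arbitrary cover.

\end{document}
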